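# Thermal Dark Matter from Mirror Higgs Parity at the Measured Top Quark Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Mirror Higgs Parity, mirror electrons can be dark matter through freeze-out and dilution by mirror neutrino decay. This needs a parity breaking scale $v'\lesssim10^{10}$ GeV, whereas the measured top quark mass gives $v'\sim10^{12}$ GeV. We remove the conflict by adding one singlet fermion and its parity partner, without new gauge-charged matter and without increasing the number of states below $v'$. The symmetry that keeps neutrinos light also makes exactly one mirror neutrino long-lived. The observed abundance is then obtained at the central values of $m_t$, $m_h$ and $\alpha_S$ for $v'\simeq(0.2-2)\times10^9$ GeV, the whole range left open by dark radiation. Parity implies a sum rule that bounds the lifetime of the diluting state by an entry of the light neutrino mass matrix. If the charged leptons respect the symmetry, neutrino data give $v'\lesssim7\times10^8$ GeV, $\sum m_\nu\simeq0.066$ eV and $m_{\beta\beta}=0$, with either $\tau$ non-universality or the final reheat temperature close to its present limit.

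## I. INTRODUCTION

The Higgs quartic coupling of the Standard Model (SM) runs through zero far above the weak scale. Higgs Parity explains this by a $Z_2$ symmetry that exchanges $H$ with a partner $H'$ and is broken by $\langle H'\rangle=v'$ near the zero [1].

Dunsky, Hall and Harigaya applied the mechanism to a complete mirror copy of the SM [2]. The mirror electron $e'$ freezes out and is diluted by the late decay of a mirror neutrino $\nu'$. They found the observed abundance for $v'\sim(10^8-10^{10})$ GeV, with $\Delta N_{\rm eff}\sim0.03-0.4$.

This window misses the scale selected by collider data. The central value is $v'\sim10^{12}$ GeV, with $v'>10^{10}$ GeV at $2\sigma$ and $v'>10^9$ GeV at $3\sigma$ [3]. The recent result $N_{\rm eff}=2.990\pm0.070$ [4] requires $\Delta N_{\rm eff}\lesssim0.1$ and removes the top of the window, which makes the conflict worse.

The closest later work is Ref. [3]. It lowers $v'$ using vector-like quarks near 30 TeV, in a theory that also contains a heavy axion. Freeze-out with dilution was also studied with the two color groups broken to their diagonal [5], where exotic hadrons are a serious obstacle [6].

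In this paper we show that the neutrino sector alone can resolve the conflict. As in Ref. [2], the only neutral fermions below $v'$, beyond the SM neutrinos, are three Weyl fields. Two of them correct the running of the quartic, and the third dilutes the dark matter.

Several ingredients are known:

- the effect of neutrino Yukawa couplings on the quartic [7];
- the symmetry that allows such couplings to be large [8];
- the linear seesaw [9];
- two-zero mass textures [10].

The new results are their realization in the mirror theory, the sum rule, and the resulting cosmology. We also find that the $e'$ abundance at low $v'$ is more than twice the value extrapolated from Ref. [2].

Section II defines the theory and derives the sum rule. Section III treats the Higgs quartic. Section IV computes the dark matter and dark radiation. Section V fits the neutrino data, and Section VI concludes. Throughout, $v=174$ GeV and $v_9\equiv v'/10^9$ GeV.

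## II. THE MIRROR STANDARD MODEL WITH A SINGLET PORTAL

### A. The Lagrangian

We keep the Lagrangian of Ref. [2], whose neutrino operators are

$$
\mathcal L_5=\frac{\eta_{\alpha\beta}}{M_M}\left(\ell_\alpha\ell_\beta H^2+\ell'_\alpha\ell'_\beta H'^2\right)+\frac{\xi_{\alpha\beta}}{M_D}\,\ell'_\alpha\ell_\beta H'H+{\rm h.c.}\tag{1}
$$

Higgs Parity makes $\xi$ symmetric. We write $y_{\alpha\beta}=\xi_{\alpha\beta}v'/M_D$. These couplings are tiny, as in Ref. [2].

We add Weyl singlets $\chi\leftrightarrow\chi'$. Let $(a,b,c)$ be an orthonormal basis of lepton doublets, and impose $G=U(1)\times Z_2\times Z_2'$ on the neutrino sector. The fields $\ell_a,\ell'_b,\chi'$ have charge $+1$, and $\ell_b,\ell'_a,\chi$ have charge $-1$. The two parities flip $\ell_c$ and $\ell'_c$ respectively. The most general renormalizable singlet couplings are

$$
\mathcal L_\chi=\chi\,(y\,\ell_aH+\zeta\,\ell'_bH')+\chi'(y\,\ell'_aH'+\zeta\,\ell_bH)+\mu_\chi\chi\chi'+{\rm h.c.}\tag{2}
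$$

The symmetry allows only $\eta_{ab}$ and $\eta_{cc}$ in $\eta$. We let it be broken by a general small $\xi$. Breaking by the charged lepton Yukawa couplings is treated in Section V.

We take $y=O(1)$ and $\zeta,\ \mu_\chi/v'\lesssim0.03$. Small $\zeta$ and $\mu_\chi$ are protected by chiral symmetries.

### B. The Neutral Spectrum

After $H'$ condenses, $\chi'$ and $\nu'_a$ form a Dirac fermion of mass $yv'$, comparable to the mirror top mass. Three neutral Weyl fermions remain:

$$
\mathcal L=y\,\chi\ell_aH+M_N\,\chi\nu'_b+\tfrac12M_c\,\nu'_c\nu'_c+(y_{b\alpha}\nu'_b+y_{c\alpha}\nu'_c)\,\ell_\alpha H+{\rm h.c.}\tag{3}
$$

The pair $N=(\chi,\nu'_b)$ is a Dirac fermion of mass $M_N=\zeta v'$. It mixes with $\nu_a$ by the angle

$$
\theta=yv/M_N .\tag{4}
$$

The Majorana fermion $\nu'_c$ is stable in the symmetric limit. We take $M_c<M_N$.

This pattern is forced if a symmetry is to cancel the large seesaw mass (compare Ref. [8]). Consider three singlets with an invertible mass matrix $M$ and a large Yukawa matrix $Y$. Suppose a unitary symmetry ensures $Y^TM^{-1}Y=0$ for every invariant $M$.

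1. The columns of $Y$ span a null subspace of a nondegenerate form in three dimensions. Hence $Y$ has rank one. The symmetry can only rephase the one state $\chi$ that couples.
2. If $M$ is invariant, so is $(M^{-1})^*$. Applying the hypothesis to that matrix gives $M_{\chi\chi}=0$. Some symmetry element therefore multiplies $\chi$ by a phase other than $\pm1$.
3. Invertibility gives $\chi$ a Dirac partner $b$ with the opposite phase. Calling the orthogonal state $c$, we have $\det M=-M_{\chi b}^2M_{cc}$. So $M_{cc}\ne0$, and $c$ can only change sign. It follows that $M_{bb}=M_{bc}=0$.

Thus exactly one state decouples. The long-lived mirror neutrino assumed in Ref. [2] is here a consequence of light neutrino masses.

### C. Neutrino Masses and a Sum Rule

Integrating out the states of Eq. (3), to first order in $y_{\alpha\beta}$, gives

$$
m_{\alpha\beta}=m^{\rm dir}_{\alpha\beta}-\theta v\,(\delta_{\alpha a}\,y_{b\beta}+y_{b\alpha}\,\delta_{\beta a}).\tag{5}
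$$

The direct term comes from $\eta$ and has only $ab$ and $cc$ entries. Exchange of the heavy Dirac fermion shifts $y_{bb}$ and otherwise gives relative corrections of order $\zeta^2/y^2$. Loops add to $m_{ab}$ a term of order $\zeta\mu_\chi v^2/v'^2$ times a loop factor, which is harmless for $\zeta\mu_\chi\lesssim M_c$.

The row $m_{a\alpha}$ is therefore arbitrary, while

$$
m_{bb}=m_{bc}=0,\qquad M_c=K\,|m_{cc}|\frac{v'^2}{v^2}\simeq2.1\ {\rm TeV}\left(\frac{|m_{cc}|}{0.05\ {\rm eV}}\right)v_9^2 .\tag{6}
$$

The factor $K\simeq1.3$ accounts for the running of the SM operator (Appendix A).

Equation (5) also gives $m_{ac}=-\theta v\,y_{bc}$. Higgs Parity sets $y_{bc}=y_{cb}$, and $y_{cb}$ mediates the decay $\nu'_c\to\ell_bH$. The large coupling $y$ renormalizes these two entries equally, since neither involves $\chi$ or $\ell_a$. Hence

$$
\boxed{\ |y_{cb}|=\frac{|m_{ac}|}{\theta v},\qquad y_c\equiv\Big(\sum_\alpha|y_{c\alpha}|^2\Big)^{1/2}\ge\frac{|m_{ac}|}{\theta v}\ }\tag{7}
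$$

with all quantities evaluated at $M_N$.

The total width of $\nu'_c$ is

$$
\Gamma_c=P\,\frac{y_c^2M_c}{8\pi},\qquad P=\tfrac12f(m_W)+\tfrac14f(m_Z)+\tfrac14\Big(1-\frac{m_h^2}{M_c^2}\Big)^2,\tag{8}
$$

where $f(m)=(1-m^2/M_c^2)^2(1+2m^2/M_c^2)$ and closed channels are omitted. For $M_c<m_W$, off-shell decays give $P\ll1$. Equation (7) is thus an upper bound on the lifetime in terms of low energy observables.

### D. Kinetic Mixing

A singlet coupled to both sectors induces kinetic mixing at three loops. The estimate of Ref. [11] gives $\epsilon\sim10^{-7}(y\zeta)^2$. There is a similar term with $\zeta\to\mu_\chi/v'$. Both are below $10^{-10}$ in our range.

Direct detection requires $\epsilon\lesssim2\times10^{-10}(m_{e'}/{\rm TeV})^{1/2}$ [6], so no cancellation against the bare $\epsilon$ is needed. This is why we take $\mu_\chi\ll v'$. In the opposite limit Eq. (2) reduces to Eq. (1) with one large entry in $\xi$, and the induced $\epsilon$ would be too big.

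## III. THE HIGGS QUARTIC AND THE SCALE $v'$

We first find the matching condition. Let $X=H^\dagger H$, so that $H'^\dagger H'=v'^2-X$ along the light direction. A Dirac fermion with Yukawa coupling $y$ and multiplicity $n$ contributes to the one-loop potential

$$
U(X)=-\frac{ny^4}{16\pi^2}X^2\left(\ln\frac{y^2X}{\mu^2}-\frac32\right).\tag{9}
$$

With its mirror and the tree-level $SU(4)$-breaking term,

$$
V=U(X)+U(v'^2-X)+\lambda'X(v'^2-X).\tag{10}
$$

The first term is reproduced by the low energy theory. A small weak scale requires $\lambda'=U'(v'^2)/v'^2$. At $\mu=v'$ the remaining coefficient of $X^2$ is

$$
\tfrac12U''(v'^2)-\frac{U'(v'^2)}{v'^2}=-\frac{ny^4}{8\pi^2}\ln\frac ey .
$$

For $n=3$ this is the top quark term of Ref. [2]. Adding the singlet term with $n=1$ and the gauge terms of Ref. [2], the quartic at $v'$ must equal

$$
\lambda_{\rm th}=-\frac{3y_t^4}{8\pi^2}\ln\frac e{y_t}-\frac{y^4}{8\pi^2}\ln\frac ey+\frac{3(g^2+g'^2)^2}{128\pi^2}\ln\frac{e\sqrt2}{\sqrt{g^2+g'^2}}+\frac{3g^4}{64\pi^2}\ln\frac{e\sqrt2}{g}.\tag{11}
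$$

Between $M_N$ and $v'$ the couplings obey [12, 13], with a dot denoting $16\pi^2\,d/d\ln\mu$,

$$
\begin{aligned}
\dot\lambda&=24\lambda^2+\lambda(12y_t^2+4y^2-9g^2-3g'^2)-6y_t^4-2y^4+\tfrac38\left[2g^4+(g^2+g'^2)^2\right],\\
\dot y&=y\left(\tfrac52y^2+3y_t^2-\tfrac94g^2-\tfrac34g'^2\right),\\
\dot y_t&=\dot y_t|_{\rm SM}+y^2y_t .
\end{aligned}\tag{12}
$$

Higgs Parity requires $F\equiv\lambda(v')-\lambda_{\rm th}=0$. We use $m_t=172.56$ GeV, $m_h=125.20$ GeV and $\alpha_S(m_Z)=0.1180$. For $v'=3\times10^8$ GeV, Appendix A gives:

| $M_N$ | $y^2(M_N)$ | $\lambda(v')$ | $\lambda_{\rm th}$ | $F$ |
|---|---|---|---|---|
| – | 0 | 0.0113 | −0.0044 | 0.0157 |
| $9.5\times10^5$ GeV | 0.51 | −0.0107 | −0.0102 | −0.0005 |
| $3\times10^3$ GeV | 0.30 | −0.0068 | −0.0075 | 0.0007 |

The condition is met at $y(M_N)\simeq0.71$ and $0.55$ respectively.

For other parameters, keeping the $y^4$ terms of Eqs. (11) and (12) gives

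$$
\bar y^4\left(\ln\frac{\bar yv'}{M_N}-1\right)\simeq8\pi^2F_0(v').\tag{13}
$$

Here $\bar y$ is evaluated at $\sqrt{M_Nv'}$, and $F_0$ is the value of $F$ at $y=0$. This formula reproduces both shifts in the table to better than 10%.

As $v'$ rises from $1.6\times10^8$ to $2\times10^9$ GeV, $F_0$ falls from about 0.018 to 0.010. Every such $v'$, with $2\ {\rm TeV}\lesssim M_N\lesssim0.03\,v'$, is therefore obtained for a perturbative coupling $\bar y\simeq0.5-0.9$.

The result is insensitive to the inputs because $\bar y$ scales roughly as $F_0^{1/4}$. At the tabulated points, a shift of 0.005 in $F_0$, about the effect of 1 GeV in $m_t$, changes $y$ by less than 10%.

## IV. COSMOLOGICAL ABUNDANCE OF MIRROR DARK MATTER

### A. Freeze-Out

We adopt the high reheat history of Ref. [2]. The sectors begin in equilibrium below $v'$ and decouple near $10^{-3}v'$. Their entropy ratio is then $r\simeq60/106.75=0.56$.

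We take $m_{e'}\simeq3.0\times10^{-6}v'$ and a mirror fine structure constant $\alpha\simeq1/130$. We use the finding of Ref. [2] that mirror quarks annihilate efficiently after confinement, and we neglect the small remnant of mirror baryons.

Let $s_0$ be the SM entropy density in the absence of $\nu'_c$ decay. The dilution needed to obtain $\rho_{\rm DM}/s=0.44$ eV is (Appendix B)

$$
D=\frac{\rho_{e'}/s_0}{0.44\ {\rm eV}}=d\,v_9^2,\qquad 
d\simeq\begin{cases}730,&v'\lesssim3\times10^8\ {\rm GeV},\\[2pt]300,&v'\gtrsim6\times10^8\ {\rm GeV}.\end{cases}\tag{14}
$$

In between, $d$ interpolates between these values. We estimate an uncertainty of 30%.

The second value agrees with the numerical result of Ref. [2], where $D=1$ at $v'=6\times10^7$ GeV corresponds to $d\simeq280$. The first is larger because mirror glueballs pass their entropy to mirror photons before $e'$ freezes out.

### B. Dilution from $\nu'$ Decay

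The state $\nu'_c$ decouples while relativistic, at about the time the sectors decouple. Its yield is

$$
Y_c=\frac{135\,\zeta_{\rm R}(3)}{4\pi^4\times106.75}=3.9\times10^{-3},\tag{15}
$$

where $\zeta_{\rm R}$ is the Riemann function. The value 0.0123 quoted in Ref. [2] is close to the total for three species.

For $v'\lesssim10^{10}$ GeV, Eq. (6) gives $M_c<m_{e'}+m_{u'}+m_{d'}\simeq2\times10^{-5}v'$. Since $\nu'_c$ is also the lightest mirror neutrino, it has no mirror beta decay. Its decays therefore do not regenerate $e'$.

A relic that dominates the universe before decaying increases the entropy by the factor [14]

$$
D=1.83\,g_*^{1/4}\frac{M_cY_c}{\sqrt{\Gamma_c\,m_{\rm P}}},\qquad m_{\rm P}=1.22\times10^{19}\ {\rm GeV}.\tag{16}
$$

We set $g_*=10.75$ and equate this to Eq. (14). The observed abundance requires

$$
y_c\sqrt P\simeq\frac{8.5\times10^{-10}}{d\,v_9}\left(\frac{|m_{cc}|}{0.05\ {\rm eV}}\right)^{1/2}.\tag{17}
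$$

Both $M_c$ and $D$ scale as $v'^2$, so the lifetime depends on $v'$ only through $d$. Defining the final reheat temperature by $\Gamma_c=3H(T_{\rm R})$,

$$
T_{\rm R}\simeq9\ {\rm MeV}\left(\frac{730}{d}\right)\left(\frac{|m_{cc}|}{0.05\ {\rm eV}}\right).\tag{18}
$$

Nucleosynthesis and the CMB require $T_{\rm R}\gtrsim4-6$ MeV, depending on the analysis [15]. This holds for $|m_{cc}|\simeq0.05$ eV.

### C. Dark Radiation

The entropy of the mirror plasma ends up in mirror photons and cannot decrease. At neutrino decoupling, therefore, $(T'/T)^3\ge10.75\,r/(2D)$, and

$$
\Delta N_{\rm eff}=\frac87\left(\frac{T'}{T}\right)^4\ge5.0\,D^{-4/3}.\tag{19}
$$

For $v'\lesssim3\times10^8$ GeV the glueballs disappear nearly adiabatically, and the bound is saturated:

$$
\Delta N_{\rm eff}\simeq0.019\left(\frac{3\times10^8\ {\rm GeV}}{v'}\right)^{8/3}.\tag{20}
$$

For $v'\gtrsim6\times10^8$ GeV they decay out of equilibrium, and Appendix B gives

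$$
\Delta N_{\rm eff}\simeq0.036\,v_9^{32/33}\left(1+0.21\,v_9^{18/11}\right)^{1/3}.\tag{21}
$$

The limit $\Delta N_{\rm eff}\lesssim0.1$ then leaves

$$
1.6\times10^8\ {\rm GeV}\lesssim v'\lesssim2\times10^9\ {\rm GeV},\qquad 0.5\ {\rm TeV}\lesssim m_{e'}\lesssim6\ {\rm TeV}.\tag{22}
$$

The upper end is uncertain by about a factor of two, through the glueball width. Without the singlets this whole range is more than $2\sigma$ from the collider data, and most of it is beyond $3\sigma$. By Section III, all of it is now compatible with the central values.

## V. NEUTRINO FLAVOR

It remains to fit the oscillation data and to check that the small coupling $y_c$ is radiatively stable. We consider two orientations of the basis $(a,b,c)$.

### A. Symmetry Aligned with a Neutrino Mass Eigenstate

For heavy $N$, Eqs. (7) and (17) make $m_{ac}$ negligible, so $\nu_c$ is a mass eigenstate. We take normal ordering with $\nu_c=\nu_3$, which fixes $|m_{cc}|\simeq0.05$ eV.

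We assume that $\ell_b$ does not couple to the right-handed $\tau$. Then $b$ is the direction orthogonal to $\nu_3$ and $\nu_\tau$. The condition $m_{bb}=0$ fixes one Majorana phase and requires

$$
m_1/m_2=|U_{\tau1}|^2/|U_{\tau2}|^2 .\tag{23}
$$

We use the best fit of Ref. [16]: $s_{12}^2=0.308$, $s_{23}^2=0.470$, $s_{13}^2=0.02215$, $\Delta m^2_{21}=7.49\times10^{-5}\ {\rm eV}^2$ and $\Delta m^2_{31}=2.513\times10^{-3}\ {\rm eV}^2$. Then

$$
\begin{aligned}
|U_{ei}|^2&=(0.677,\ 0.301,\ 0.02215),\\
|U_{\tau i}|^2&=(0.153-0.069\cos\delta,\ \ 0.329+0.069\cos\delta,\ \ 0.518).
\end{aligned}\tag{24}
$$

The ratio in Eq. (23) is below one for every $\delta$. A fit therefore always exists, with $\sum m_\nu=0.06-0.08$ eV.

In this orientation the charged lepton Yukawa matrix $Y_e$ breaks $G$. Suppose $G$ holds at a scale $\Lambda$, and let $L=\ln(\Lambda/v')$. Running multiplies each flavor vector by $1+3L\,Y_e^\dagger Y_e/32\pi^2$ [13]. This preserves the rank of each coupling, and hence the cancellation of the large seesaw mass. However, the vectors acquire overlaps

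$$
\varepsilon_{\alpha\beta}=\frac{3L}{16\pi^2}\left|(Y_e^\dagger Y_e)_{\alpha\beta}\right|,\qquad\varepsilon_{bc}\simeq10^{-9}L,\quad\varepsilon_{ac}\simeq10^{-6}L .\tag{25}
$$

These come from $y_\mu$ and $y_\tau$ respectively.

The overlaps mix $\nu'_c$ with $\chi$ by $\varepsilon_{bc}M_c/M_N$, and with $\chi'$ by $\varepsilon_{ac}M_c/(yv')$. The induced decay couplings are

$$
\delta y_{ca}\simeq\varepsilon_{bc}\frac{yM_c}{M_N},\qquad\delta y_{cb}\simeq\varepsilon_{ac}\frac{M_cM_N}{yv'^2}.\tag{26}
$$

They are equal at $M_N\simeq0.03\,yv'$, where each is $7\times10^{-14}Lv_9$. For $L\lesssim10$ this does not exceed Eq. (17) anywhere in the range (22). The long lifetime therefore needs no cancellation.

A complete example at the central values of $m_t$, $m_h$ and $\alpha_S$ is:

| $v'$ | $M_N$ | $y(M_N)$ | $y_c$ | $m_{e'}$ | $M_c$ | $D$ | $T_{\rm R}$ | $\Delta N_{\rm eff}$ |
|---|---|---|---|---|---|---|---|---|
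| $3\times10^8$ GeV | $9.5\times10^5$ GeV | 0.71 | $4.5\times10^{-12}$ | 900 GeV | 190 GeV | 66 | 9 MeV | 0.02 |

For $L=10$ the corrections (26) are $1.4\times10^{-12}$ and $3\times10^{-14}$. The mixing $\theta\simeq10^{-4}$ is far below laboratory limits.

The mirror muon and tau decay through $\nu'_c$ before $e'$ freezes out. The slower rate, $\Gamma_{\mu'}\simeq3\times10^{-21}v'$, is at least 50 times the Hubble rate at freeze-out throughout the range (22).

### B. Symmetry Aligned with the Charged Leptons

If $(a,b,c)$ is a permutation of $(e,\mu,\tau)$, then $G$ is broken only by $\xi$. The portal that makes $\nu'_c$ decay must now also generate the mixing of $\nu_c$, so the sum rule becomes predictive.

Write the light mass matrix as $U^*\hat m\,U^\dagger$ with $\hat m$ diagonal. By Eq. (6), its column $b$ has the single entry $m_{ab}$. Multiplying that column by $U^T$ gives

$$
m_i\,|U_{bi}|=|m_{ab}|\,|U_{ai}| .\tag{27}
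$$

The choices with $a=e$ give $m_1>m_2$ and are excluded. Those with $c=e$ give nearly degenerate masses, which cosmology disfavors. This leaves $b=e$, the textures $A_1$ and $A_2$ of Ref. [10], for which $m_{\beta\beta}=0$.

The best fit above selects $a=\tau$ and $c=\mu$. Equations (24) and (27) reproduce $\Delta m^2_{21}/\Delta m^2_{31}$ for

$$
\cos\delta\simeq-0.54,\qquad m_i\simeq(5.5,\ 10.3,\ 50.4)\ {\rm meV},\qquad|m_{e\tau}|\simeq10.4\ {\rm meV}.\tag{28}
$$

The determinant and the norm of the $\mu$ row then give

$$
|m_{\mu\mu}|=\frac{m_1m_2m_3}{|m_{e\tau}|^2}\simeq26\ {\rm meV},\qquad
|m_{\mu\tau}|=\Big(\sum_i|U_{\mu i}|^2m_i^2-|m_{\mu\mu}|^2\Big)^{1/2}\simeq23\ {\rm meV}.\tag{29}
$$

The first number sets the mass of the diluting state, and the second bounds its lifetime. Inserting them in Eqs. (7), (17) and (18),

$$
\theta\gtrsim0.064\,\sqrt P\left(\frac d{300}\right)v_9,\qquad T_{\rm R}\simeq4.8\ {\rm MeV}\left(\frac{730}d\right).\tag{30}
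$$

A global fit gives $\theta^2/2<8.9\times10^{-4}$ at 95% CL for mixing with $\nu_\tau$ [17], or $\theta<0.042$. Hence

$$
v'\lesssim7\times10^8\ {\rm GeV}.\tag{31}
$$

There are two regimes:

- For $v'\gtrsim4\times10^8$ GeV we have $P\gtrsim0.7$, and Eq. (30) requires $\theta^2\gtrsim5\times10^{-4}$. This violates $\tau$ universality within a factor of four of the present limit.
- For smaller $v'$, $d$ approaches 730 and $T_{\rm R}$ approaches 5 MeV, the edge of the nucleosynthesis bound.

Our accuracy is not sufficient to decide whether this orientation survives in either regime. Modest improvements in the two measurements would test it.

Here $\nu'_\tau$ is heavy, so $\tau'$ decays through the $\chi$–$\nu'_\tau$ mixing, with $\Gamma_{\tau'}\simeq10^{-14}v'(\mu_\chi/yv')^2$. This is fast enough for $\mu_\chi\gtrsim10^{-3}v'$.

## VI. CONCLUSIONS AND DISCUSSIONS

Thermal $e'$ dark matter in Mirror Higgs Parity does not require a shifted top quark mass or new colored particles. The couplings of Eq. (2) make the whole range (22) consistent with the central SM parameters, while leaving the number of states below $v'$ unchanged. One symmetry keeps the neutrinos light and provides the source of dilution. The cost is that $m_t$ no longer determines $v'$ alone, but fixes the relation (13) among $v'$, $y$ and $M_N$.

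Higgs Parity also ties the lifetime of the diluting state to the light neutrino masses through Eq. (7). The orientation of Section V A satisfies this relation with room to spare. That of Section V B is more predictive and lies near present limits.

We have not addressed the baryon asymmetry or revised the gravitational wave estimate of Ref. [2]. Plasma instabilities may constrain any dark matter coupled to a massless dark photon [18], including that of Refs. [2, 3]. A mirror photon mass far too small to affect our calculation would suppress them.

## APPENDIX A: RUNNING COUPLINGS

We take the boundary values at $m_t$ and the SM beta functions from Ref. [12]. Higher loop terms are kept for the gauge and top couplings, and $y$ is included at one loop. The two-loop terms of $\dot\lambda$ are below 1% along the SM trajectory. Matching at $M_N$ changes $\lambda$ by about $y^2\lambda/16\pi^2\sim10^{-4}$, which we neglect.

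The equations are smooth enough to integrate by hand in five steps.

| $\mu$/GeV | $m_t$ | $3.0\times10^3$ | $5.3\times10^4$ | $9.5\times10^5$ | $1.7\times10^7$ | $3.0\times10^8$ |
|---|---|---|---|---|---|---|
| $g_3^2$ | 1.358 | 1.004 | 0.796 | 0.660 | 0.564 | 0.492 |
| $g^2$ | 0.420 | 0.401 | 0.384 | 0.368 | 0.353 | 0.339 |
| $g'^2$ | 0.128 | 0.133 | 0.137 | 0.142 | 0.147 | 0.153 |
| **SM** | | | | | | |
| $y_t^2$ | 0.870 | 0.657 | 0.528 | 0.441 | 0.378 | 0.330 |
| $-\dot\lambda$ | 3.13 | 1.88 | 1.26 | 0.88 | 0.64 | 0.47 |
| $\lambda$ | 0.1262 | 0.0823 | 0.0543 | 0.0351 | 0.0213 | 0.0113 |
| **Heavy $N$** | | | | | | |
| $y^2$ | | | | 0.510 | 0.541 | 0.574 |
| $y_t^2$ | | | | 0.441 | 0.385 | 0.344 |
| $-\dot\lambda$ | | | | 1.33 | 1.25 | 1.22 |
| $\lambda$ | | | | 0.0351 | 0.0116 | −0.0107 |
| **Light $N$** | | | | | | |
| $y^2$ | | 0.300 | 0.318 | 0.333 | 0.348 | 0.363 |
| $y_t^2$ | | 0.657 | 0.534 | 0.452 | 0.393 | 0.348 |
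| $-\dot\lambda$ | | 1.96 | 1.44 | 1.14 | 0.96 | 0.83 |
| $\lambda$ | | 0.0823 | 0.0518 | 0.0284 | 0.0094 | −0.0068 |

Each $\dot\lambda$ follows from Eq. (12). Each final $\lambda$ can be checked by Simpson's rule, with step $\Delta\ln\mu/16\pi^2=0.01823$ above 3 TeV.

The coefficient $\kappa$ of $\ell_c\ell_cH^2$ obeys $\dot\kappa/\kappa=6y_t^2+2y^2-3g^2+4\lambda$ [13]. The table gives $\ln K\simeq0.24$ for heavy $N$ and $0.25$ for light $N$.

## APPENDIX B: FREEZE-OUT AND MIRROR GLUEBALLS

Normalize the scale factor as $R=s_0^{-1/3}$, and let $M_{\rm Pl}$ be the reduced Planck mass. Entropy conservation in each sector gives

$$
z\equiv RT=\left(\frac{45}{2\pi^2g_*}\right)^{1/3},\qquad z'\equiv RT'=\left(\frac{45\,r}{2\pi^2g'_*}\right)^{1/3}.\tag{B1}
$$

During radiation domination $H=k/(R^2M_{\rm Pl})$, with $k=\frac12\sqrt{z+rz'}$.

The annihilation cross section is $\sigma v=\pi\alpha^2/m_{e'}^2$. Freeze-out occurs at $x_f=m_{e'}/T'$, where $n_{\rm eq}\sigma v=x_fH$:

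$$
e^{x_f}\simeq\frac{0.127\,z'^2\,\pi\alpha^2M_{\rm Pl}}{k\,m_{e'}\sqrt{x_f}} .\tag{B2}
$$

Afterwards $d(nR^3)/dt=-\sigma v\,(nR^3)^2/R^3$. Integrating from $R_f=z'x_f/m_{e'}$ and counting both $e'$ and $\bar e'$,

$$
\frac{\rho_{e'}}{s_0}=\frac{2kz'x_f}{JS}\,\frac{m_{e'}^2}{\pi\alpha^2M_{\rm Pl}},\qquad\text{so}\qquad d=45\,\frac{2kz'x_f}{JS}.\tag{B3}
$$

Here $S\simeq1+2\alpha\sqrt{\pi x_f}\simeq1.13$ is the time-averaged Sommerfeld factor. The factor $J$ corrects for departures from radiation domination.

For the lightest glueball $S'$ we use the results of Ref. [2]:

$$
\Lambda'=190\ {\rm GeV}\left(\frac{v_9}{10}\right)^{4/11},\quad T'_c=1.26\Lambda',\quad m_{S'}=6.8\Lambda',\quad
\Gamma_{S'}=\frac1{16\pi}\left(\frac{2.7\alpha}{270\pi}\right)^2\frac{m_{S'}^9}{m_{u'}^8}.\tag{B4}
$$

With $m_{u'}\simeq6.1\times10^{-6}v'$ these give

$$
\Gamma_{S'}M_{\rm Pl}\simeq80\,v_9^{-52/11}\ {\rm GeV}^2,\qquad\frac{\Gamma_{S'}}{H(T'_c)}\simeq\left(\frac{3.6\times10^8\ {\rm GeV}}{v'}\right)^{60/11}.\tag{B5}
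$$

A factor of three in the width moves the crossover scale by only about 20%.

**Prompt glueball decay.** For $v'\lesssim3\times10^8$ GeV the glueballs are gone before $e'$ freezes out. Then $g'_*=2$, $g_*\simeq80$ and $J=1$. We find $z'=0.86$, $k=0.444$ and $x_f\simeq24$, so $d\simeq730$.

**Late glueball decay.** For $v'\gtrsim6\times10^8$ GeV the mirror photons have not been heated at freeze-out. Then $g'_*=18$ and $g_*\simeq100$. We find $z'=0.414$, $k=0.359$ and $x_f\simeq21.5$, so $d\simeq255/J$.

At confinement, $R=R_c$, the gluons carry a fraction $q\simeq0.4$ of the energy. Afterwards $H^2$ is larger than in radiation domination by a factor of about $1-q+qR/R_c$. For $R_f=R_c$,

$$
J=\int_0^1\frac{du}{\sqrt{1-q+q/u}}\simeq0.8 .\tag{B6}
$$

This rises to 0.9 at $v_9=2$, so we adopt $d\simeq300$.

In this regime the glueballs and $\nu'_c$ dominate the expansion when the glueballs decay. Their energies per unit $s_0$ are

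$$
E_{S'}\simeq\tfrac34\cdot\tfrac89\,rT'_c\simeq39\,v_9^{4/11}\ {\rm GeV},\qquad E_c=M_cY_c\simeq8.2\,v_9^2\ {\rm GeV}.\tag{B7}
$$

We have set the order-one factor $A$ of Ref. [2] to unity and $|m_{cc}|=0.05$ eV.

Averaging the scale factor over decay times [14], the mirror photons acquire

$$
\rho_{\gamma'}R^4\simeq1.1\,E_{S'}\left(\frac{E_{S'}+E_c}{3\Gamma_{S'}^2M_{\rm Pl}^2}\right)^{1/3}.\tag{B8}
$$

After dilution, one SM neutrino species has $\rho R^4=0.073\,D^{4/3}$. The ratio of the two is Eq. (21).
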